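# Large Deviations and Bandwidth Sharing: The Rate Function of a Fair Network

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper treats large deviations for the number of flows in a network that shares bandwidth fairly. We prove a sample path large deviation principle with an explicit rate function, and a corresponding principle for the stationary distribution. File sizes are of phase type. The results hold for every weighted $\alpha$-fair policy on a convex capacity region, and for weighted max-min fairness on any network of links. The tools are Jensen's inequality, weak convergence, and an inequality for the capacity left over by congested routes. As an application, we show that an $\alpha$-fair policy whose stationary rate function is determined by the loads alone must coincide with proportional fairness.

## 1 Introduction

In the bandwidth sharing model of Massoulié and Roberts [16], files arrive at the routes of a network and are transferred simultaneously, at rates that are recomputed whenever a transfer starts or ends. The standard rules for computing the rates are the weighted $\alpha$-fair policies of Mo and Walrand [17]. They include proportional fairness ($\alpha=1$ with equal weights) and, as a limit, max-min fairness. Much more is known about the stability of these networks than about the exponential rate at which the probability of congestion decays. This paper determines that rate for the whole family, both over finite time intervals and in steady state.

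We first describe what is known. Stability under the natural load condition was proved for exponential file sizes in [4, 8]. General sizes are treated by Bramson [5] for max-min fairness, and by Paganini, Tang, Ferragut and Andrew [18] for the $\alpha$-fair fluid model. Shah, Tsitsiklis and Zhong [19] obtained an exponential upper bound on the stationary tail under $\alpha$-fair policies, but not the exponent.

For proportional fairness, Massoulié [15] conjectured a formula for the stationary rate function. Jonckheere and López [13] proved it for Markovian networks, and for monotone networks with general sizes. These works exploit the closeness of that one policy to a reversible policy. For sample paths, the closest result is due to Delcoigne and de La Fortelle [6], who treat star networks under the "min" policy, a simpler substitute for max-min fairness. To our knowledge, for general topologies no sample path large deviation principle (LDP) was known for any $\alpha$, and no stationary LDP was known beyond proportional fairness.

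The general theory does not cover the model. Suppose that three equally weighted routes share a link of capacity 2, and that the third also uses a link of capacity 1. Near the state $(0,0,1)$ the first route is served at rate $n_1/(n_1+n_2)$. This rate has no limit at the boundary and is not bounded away from zero. The existence theory for queueing systems in [10] excludes such behavior, and the results on vanishing rates in [1, 20] require continuity. The upper bound of [11] does allow it, so the difficulty is the lower bound.

Our starting point is an idea of Atar and Dupuis [2]. For models whose rates are constant on each facet of the orthant, they use Jensen's inequality to show that it is enough to multiply each jump rate by a constant independent of the facet. The changed process then belongs to the same family as the original, and a law of large numbers for that family gives the lower bound. This reduction suits bandwidth sharing well. Constant multipliers change the arrival rates and the file size distributions, but they change neither the capacity region nor the policy.

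In [2] the law of large numbers comes from a Lipschitz Skorokhod Map. We have no such map here, and we do not prove that fluid solutions are unique. We use two other arguments. First, the optimization that defines the policy implies that a group of empty routes stays empty if its load fits strictly into the capacity left by the other routes. The traffic equations then identify the average service those routes receive, which is all that the cost depends on. Second, an induction on the number of routes that become empty reduces an arbitrary path to finitely many pieces, each lying in one face of the orthant.

We do not treat heavy-tailed files or flows that change route. The stationary rate function is the value of a variational problem with an explicit integrand, and we do not claim a closed form for that value.

The paper is arranged as follows. Section 2 defines the model and collects elementary estimates. Section 3 identifies the rate function under two conditions on the policy and proves the two LDPs. The required law of large numbers is established in Section 4. Section 5 verifies the conditions for $\alpha$-fair and max-min fair policies and proves the characterization of proportional fairness. Two auxiliary lemmas are proved in the Appendix.

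## 2 Background

### 2.1 The network model

Throughout, $|\cdot|$ is the $\ell^1$ norm and vectors are rows. The letters $c$ and $C$ denote positive constants that may change from line to line.

Let $\mathcal R$ be a finite set of routes. The *capacity region* $\mathcal C\subset\mathbb R_+^{\mathcal R}$ is compact and convex, and contains a point with positive coordinates. We assume that $0\le\tau'\le\tau\in\mathcal C$ implies $\tau'\in\mathcal C$. A *policy* is a map $\Lambda:\mathbb R_+^{\mathcal R}\to\mathcal C$ such that $\Lambda(tn)=\Lambda(n)$ for $t>0$, and $\Lambda_r(n)=0$ when $n_r=0$. If route $r$ carries $n_r$ flows, they share the rate $\Lambda_r(n)$ equally.

Given $\alpha\in(0,\infty)$ and weights $w_r>0$, the *weighted $\alpha$-fair policy* assigns to the nonempty routes the rates that maximize

$$\sum_{r:n_r>0}w_rn_r^\alpha G_\alpha(\tau_r)\quad\text{over }\tau\in\mathcal C. \tag{1}$$

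Here $G_\alpha(\tau)=\tau^{1-\alpha}/(1-\alpha)$ for $\alpha\ne1$, and $G_1=\log$. Max-min fairness is defined in Section 5.2. Until Section 5 we consider any policy that satisfies the following.

**Condition 1**

1. *$\Lambda_r$ is continuous at every $n$ with $n_r>0$.*
2. *There is $c_0>0$ such that $\Lambda_r(n)\ge c_0n_r/|n|$ for all $r$ and all $n\neq0$.*

Each route $r$ has its own nonempty finite set $S_r$ of phases, and the symbol $0$ stands for the outside of the network. A set $V_r$ of transitions $v=(v^-,v^+)$, with $v^-\ne v^+$, makes $S_r\cup\{0\}$ a strongly connected directed graph. Each transition has a rate $q_v>0$. Flows arrive in phase $i$ at rate $q_{(0,i)}$. A flow in phase $i$ makes the transition $(i,k)$ at rate $q_{(i,k)}$ per unit of service received, and departs if $k=0$. This describes Poisson arrivals with arbitrary phase-type file sizes.

For $I\subset\mathcal R$ put $S_I=\bigcup_{r\in I}S_r$ and $V_I=\bigcup_{r\in I}V_r$, and write $S=S_{\mathcal R}$ and $V=V_{\mathcal R}$. The route totals of $x\in\mathbb R^S$ are $\bar x_r=\sum_{i\in S_r}x_i$. In state $x$, the service given to phase $i\in S_r$ is

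$$\sigma_i(x)\doteq x_i\Lambda_r(\bar x)/\bar x_r,$$

with $\sigma_i(x)=0$ if $\bar x_r=0$. By Condition 1, $\sigma_i$ is continuous where $\bar x_r>0$, and $\sigma_i(x)\ge c_0x_i/|x|$. **Every vector of services is given the extra coordinate $1$ at the index $0$.** The numbers of flows in the phases form a Markov chain $X$ on $\mathbb Z_+^S$, which jumps by $e_{v^+}-e_{v^-}$ at rate $q_v\sigma_{v^-}(x)$. Here $e_0=0$.

For a vector of fluxes $f\in\mathbb R_+^V$, let

$$\partial f\doteq\sum_vf_v(e_{v^+}-e_{v^-}).$$

If $f_v=q_vs_{v^-}$, then $\partial f=\lambda+sQ$. Here $\lambda$ is the vector of arrival rates, and $Q$ is the generator of the phase transitions, killed at departure. The matrix $Q$ is block diagonal by routes and invertible. The traffic equation $\lambda+mQ=0$ has a unique solution $m$, which is positive. The vector of *loads* is $\rho=\bar m$.

We fix a bound $B$ for $\sum_vq_vs_{v^-}$ over all $s\ge0$ with $\bar s\in\mathcal C$.

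### 2.2 Tube probabilities

Let $X^N(t)=X(Nt)/N$, and let $P^N_y$ be its law when started from $y\in N^{-1}\mathbb Z_+^S$. For a continuous path $\phi:[a,b]\to\mathbb R_+^S$, define

$$c^N(y;\phi,\epsilon)\doteq-\frac1N\log P_y^N\Big\{\sup_{t\in[a,b]}|X^N(t-a)-\phi(t)|<\epsilon\Big\},$$

$$\Phi^-(\phi)\doteq\lim_{\epsilon\to0}\liminf_{N\to\infty}\inf_yc^N(y;\phi,\epsilon),$$

$$\Phi^+(\phi)\doteq\lim_{\epsilon\to0}\lim_{\delta\to0}\limsup_{N\to\infty}\sup_{|y-\phi(a)|\le\delta}c^N(y;\phi,\epsilon).$$

Clearly $\Phi^-\le\Phi^+$. The next lemma is proved in the Appendix.

**Lemma 1** *Assume Condition 1.*

1. *If $a\le t\le b$, then $\Phi^+(\phi)\le\Phi^+(\phi|_{[a,t]})+\Phi^+(\phi|_{[t,b]})$.*
2. *Let $\phi_k$ be continuous paths on intervals $[a_k,b_k]\subset[a,b]$. If $a_k\to a$, $b_k\to b$ and $\sup_{[a_k,b_k]}|\phi_k-\phi|\to0$, then $\Phi^+(\phi)\le\liminf_k\Phi^+(\phi_k)$.*
3. *For all finite $T,R,M$ there is a compact set $\mathcal K$ of continuous paths on $[0,T]$ such that, in the uniform distance and for every $\delta>0$,*
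$$\limsup_{N\to\infty}\frac1N\log\sup_{|y|\le R}P_y^N\{\operatorname{dist}(X^N,\mathcal K)\ge\delta\}\le-M.$$

## 3 Representation of the Rate Function

For $f,g\ge0$ let $h(f,g)=f\log(f/g)-f+g$, where $h(0,g)=g$, and $h(f,0)=\infty$ for $f>0$. This function is nonnegative, jointly convex, lower semicontinuous and homogeneous of degree one. It satisfies

$$f+f\log^+f\le C(1+h(f,g))\qquad(g\le B), \tag{2}$$

$$h(f,\gamma g)\le h(f,g)+f|\log\gamma|+\gamma g\qquad(\gamma>0), \tag{3}$$

where $C$ depends only on $B$.

The cost of fluxes $f$ under services $s$ is

$$K(f,s)\doteq\sum_{v\in V}h(f_v,q_vs_{v^-}).$$

We write $K_I$ for the part of this sum over $V_I$. For $x\in\mathbb R_+^S$ let

$$D(x)\doteq\{s\in\mathbb R_+^S:\ \bar s\in\mathcal C,\ \ s_i=\sigma_i(x)\text{ whenever }i\in S_r\text{ and }\bar x_r>0\}.$$

Thus nonempty routes get the service prescribed by the policy, and empty routes may get any part of the remaining capacity. The *local rate function* is

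$$L(x,\beta)\doteq\inf\{K(f,s):\ f\in\mathbb R_+^V,\ \partial f=\beta,\ s\in D(x)\}. \tag{4}$$

For a path $\phi:[a,b]\to\mathbb R_+^S$, put

$$J(\phi)\doteq\int_a^bL(\phi(t),\dot\phi(t))\,dt$$

if $\phi$ is absolutely continuous, and $J(\phi)=\infty$ otherwise.

A measurable pair $(f(t),s(t))$ is *admissible* for $\phi$ if $\partial f=\dot\phi$ and $s\in D(\phi)$ almost everywhere. By Condition 1 the graph of $D$ is closed. With (2), this shows that $L$ is lower semicontinuous and that a finite infimum in (4) is attained. By measurable selection, a path with $J(\phi)<\infty$ has an admissible pair with $\int K(f,s)\,dt=J(\phi)$. We call such a pair *optimal*.

**Lemma 2** *Under Condition 1, $\Phi^-(\phi)\ge J(\phi)$ for every continuous path $\phi$.*

**Remark:** This is a form of the general upper bound of [11]. The proof is included because it shows that only averaged fluxes and services matter.

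**Proof:** Suppose that $\Phi^-(\phi)<\infty$, and take the time interval to be $[0,T]$. Along some sequence $N\to\infty$ there are initial states and tubes $A^N$ around $\phi$, with radii tending to zero, such that $-N^{-1}\log P(A^N)\to\Phi^-(\phi)$. Let $Y_v^N(t)$ be $1/N$ times the number of transitions $v$ made by $X^N$ up to time $t$. Define

$$F_v^N(dt)=\mathbb E[Y_v^N(dt)\mid A^N],\qquad s^N(t)=\mathbb E[\sigma(X^N(t))\mid A^N].$$

For continuous $g:[0,T]\to\mathbb R^V$, the random variable

$$Z=\exp\Big\{N\sum_v\Big[\int g_v\,dY_v^N-\int q_v\sigma_{v^-}(X^N)(e^{g_v}-1)\,dt\Big]\Big\}$$

has mean one. Jensen's inequality gives $\mathbb E[\log Z\mid A^N]\le-\log P(A^N)$, that is,

$$\sum_v\Big[\int g_v\,dF_v^N-\int q_vs^N_{v^-}(e^{g_v}-1)\,dt\Big]\le\Phi^-(\phi)+o(1). \tag{5}$$

The choice $g_v\equiv1$ bounds the masses of the measures $F_v^N$. Along a subsequence, $F^N\to F$ weakly and $s^N\to s$ weakly in $L^2$. Since $\mathcal C$ is closed and convex, $\bar s\in\mathcal C$ almost everywhere. If $i\in S_r$ and $\bar\phi_r(t)>0$, then $s_i^N(t)\to\sigma_i(\phi(t))$. Hence $s\in D(\phi)$ almost everywhere.

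We use the variational formula for relative entropy. For finite measures $F,G$ on $[0,T]$, the supremum of $\int g\,dF-\int(e^g-1)\,dG$ over continuous $g$ equals $\int h(dF/dG,1)\,dG$ if $F\ll G$, and is infinite otherwise. Applied to the limit of (5), it gives $F(dt)=f(t)\,dt$ with $\int K(f,s)\,dt\le\Phi^-(\phi)$.

Finally, $X^N(t)-X^N(0)=\partial Y^N(t)$. Since $F$ has no atoms, conditional expectations and a passage to the limit give $\phi(t)-\phi(0)=\int_0^t\partial f$. Thus $(f,s)$ is admissible. □

We turn to the opposite inequality. A *tilt* of a set of routes $I$ is a new choice of rates $q_v'>0$, $v\in V_I$. It defines another network with the same capacity region and policy. Its data are denoted by $\lambda',Q',m',\rho'$, and $\rho'$ is extended by zero outside $I$.

Tilts arise from (4) as follows. Let $(f,s)$ be a constant pair on the routes $I$, with positive entries and $\partial f=0$. Put

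$$q_v'=f_v/s_{v^-}. \tag{6}$$

Then $\partial f=0$ is the traffic equation of this tilt, so $m'=s$ and $\rho'=\bar s$.

Write $n_{-I}$ for the vector $n$ with its coordinates in $I$ replaced by zero. The next condition says that every tilted network is stable in the capacity left by the other routes. Arrivals are switched on only during a set of times $E$.

**Condition 2** *For each nonempty $I\subset\mathcal R$, each tilt of $I$ and each $\kappa>1$, there is $T_0>0$ with the following property. Let $x:[0,T]\to\mathbb R_+^S$ be absolutely continuous, let $y=(x_i)_{i\in S_I}$, and let $E\subset[0,T]$ be measurable. Suppose that for almost every $t$,*

$$\dot y_i=\mathbf 1_E\lambda_i'+(\sigma(x)Q')_i\quad\text{whenever }i\in S_r,\ r\in I,\ \bar x_r>0, \tag{7}$$

$$\Lambda(\bar x_{-I})+\kappa\rho'\in\mathcal C\quad\text{if }t\in E. \tag{8}$$

*Then $y(t)=0$ whenever $\operatorname{meas}(E\cap[0,t])\ge T_0|y(0)|$.*

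In particular, $y$ vanishes identically if $y(0)=0$. Conditions 1 and 2 are assumed for the rest of this section.

**Proposition 1** *Let $I'\subset I\subset\mathcal R$. Let $\psi$ be absolutely continuous on $[a,b]$, with $\psi_i\equiv0$ for $i\in S_I$ and $\psi_i>0$ everywhere for $i\notin S_I$. Let a tilt of $I'$, a number $\kappa>1$ and a measurable set $E\subset[a,b]$ satisfy*

$$\Lambda(\bar\psi(t))+\kappa\rho'\in\mathcal C,\qquad t\in E.$$

*Let $(f,s)$ be an admissible pair for $\psi$ that vanishes on the routes $I\setminus I'$ and is given on the routes $I'$ by*

$$s_i=\mathbf 1_Em_i',\qquad f_v=\mathbf 1_Eq_v'm'_{v^-}. \tag{9}$$

*Then $\Phi^+(\psi)\le\int_a^bK(f,s)\,dt$.*

The proof occupies Section 4. We now extend the bound in two stages to all paths.

**Lemma 3** *Suppose that, throughout $[a,b]$, $\bar\psi_r=0$ for $r\in I$ and $\bar\psi_r>0$ for $r\notin I$. Then $\Phi^+(\psi)\le J(\psi)$.*

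**Proof:** Assume $J(\psi)<\infty$, and let $(f,s)$ be optimal.

We first arrange that $\psi_i>0$ for $i\notin S_I$. Let $\pi_r$ be the uniform probability vector on $S_r$, and put $\psi^\circ=\sum_{r\notin I}\bar\psi_r\pi_r$. By strong connectivity there are fluxes $g_r^\pm\ge0$ on $V_r$ with $\partial g_r^\pm=\pm\pi_r$. An admissible pair for $\psi^\circ$ is obtained by keeping $(f,s)$ on $I$, and using on each route $r\notin I$ the services $\sigma(\psi^\circ)$ and the fluxes

$$\Big(\frac{d\bar\psi_r}{dt}\Big)^+g_r^++\Big(\frac{d\bar\psi_r}{dt}\Big)^-g_r^-.$$

These services are bounded below, and by (2) the fluxes belong to $L\log L$. Hence $J(\psi^\circ)<\infty$.

The paths $\psi$ and $\psi^\circ$ have the same route totals, and $\sigma$ is linear when the totals are fixed. Convex combinations of their admissible pairs are therefore admissible, and

$$J((1-\eta)\psi+\eta\psi^\circ)\le(1-\eta)J(\psi)+\eta J(\psi^\circ).$$

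By part 2 of Lemma 1, it suffices to treat these convex combinations. We may thus assume $\psi_i>0$ for $i\notin S_I$.

Let $p(t)$ be the restriction of $(f(t),s(t))$ to the routes $I$, and put $k(t)=K_I(p(t))$. Fix $\eta>0$. By Lusin's theorem there is a compact set $E_0$, with $\operatorname{meas}([a,b]\setminus E_0)<\eta$, on which $s$ and $k$ are finite and continuous. We may also require that $s\in D(\psi)$, and that the fluxes of $p$ satisfy $\partial f=0$, at every point of $E_0$.

Fix $t_0\in E_0$, and let $I'=\{r\in I:\bar s_r(t_0)>0\}$. On a route in $I\setminus I'$, finiteness of $k(t_0)$ forces all fluxes out of phases to vanish. Since $\partial f=0$, the arrival fluxes vanish too.

Let $p^\circ$ be the pair that, on route $r\in I$, is $\bar s_r(t_0)/(2\rho_r)$ times the nominal pair $((q_vm_{v^-})_v,m)$. It has finite cost and satisfies $\partial f=0$. For small $\zeta>0$, the pair

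$$p'=(f',s')=(1-\zeta)p(t_0)+\zeta p^\circ$$

has $K_I(p')\le k(t_0)+\eta$, by convexity. It is positive on $I'$ and zero on $I\setminus I'$. By (6) it defines a tilt of $I'$, with $\rho'_r=(1-\zeta/2)\bar s_r(t_0)$.

Choose $\kappa>1$ with $\kappa(1-\zeta/2)<1$. For all $t\in E_0$ in some neighborhood of $t_0$,

$$\kappa\rho_r'\le\bar s_r(t)\quad(r\in I),\qquad K_I(p')\le k(t)+2\eta.$$

The first inequality implies $\Lambda(\bar\psi(t))+\kappa\rho'\in\mathcal C$. To a point $t_0\notin E_0$ we assign $I'=\emptyset$ and a neighborhood disjoint from $E_0$.

Partition $[a,b]$ into finitely many closed intervals, each contained in one of these neighborhoods. On each interval replace $p(t)$ by $\mathbf 1_{E_0}(t)p'$ and apply Proposition 1. The zero pair costs $K_I(0,0)\le|\lambda|$. Part 1 of Lemma 1 therefore gives

$$\Phi^+(\psi)\le J(\psi)+2\eta(b-a)+\eta|\lambda|.$$

Let $\eta\to0$. □

The next proof removes small excursions from a face, a familiar device for processes with discontinuous statistics (see [10, 12]).

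**Lemma 4** *For every continuous path $\phi$, $\Phi^+(\phi)\le J(\phi)$.*

**Proof:** Assume $J(\phi)<\infty$. Let $I$ be the set of routes $r$ for which $\bar\phi_r$ vanishes somewhere on $[a,b]$. We use induction on the size of $I$. The case $I=\emptyset$ is contained in Lemma 3.

For $I\ne\emptyset$, consider the closed set

$$Z=\{t:\bar\phi_r(t)=0\text{ for all }r\in I\}.$$

A compact interval disjoint from $Z$ can be divided into finitely many closed intervals, on each of which some route of $I$ never vanishes. The inequality holds on such an interval, by the induction hypothesis and part 1 of Lemma 1. By part 2 it holds on the closure of every component of $[a,b]\setminus Z$. This finishes the proof if $Z$ is empty. Otherwise it allows us to assume $a,b\in Z$.

List the components as $O_1,O_2,\ldots$, and let $R_k=\bigcup_{j>k}O_j$. Let $\phi^k$ be obtained from $\phi$ by setting the coordinates in $S_I$ to zero on $R_k$. These coordinates vanish at the endpoints of each $O_j$. Hence $\phi^k$ is absolutely continuous, and

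$$\sup|\phi^k-\phi|\le\int_{R_k}|\dot\phi|\,dt\to0.$$

Modify an optimal pair $(f,s)$ for $\phi$ on $R_k$ as follows. On the routes $I$ use zero fluxes and services. On the other routes keep the fluxes and use the services $\sigma(\phi^k)$. The result is admissible for $\phi^k$.

For $r\notin I$, Condition 1 places both $\Lambda_r(\bar\phi)$ and $\Lambda_r(\bar\phi^k)$ between positive constants independent of $t$ and $k$. For $i\in S_r$, the service $\sigma_i$ has therefore been multiplied by a factor bounded above and below. By (2) and (3), the new cost on $R_k$ is at most $C(1+K(f,s))$. Thus $\limsup_kJ(\phi^k)\le J(\phi)$.

The interval $[a,b]$ consists of the closures of $O_1,\ldots,O_k$ and finitely many intervals on which Lemma 3 applies to $\phi^k$. Hence $\Phi^+(\phi^k)\le J(\phi^k)$, and part 2 of Lemma 1 completes the induction. □

We have shown that $\Phi^-=\Phi^+=J$ on continuous paths. This gives the first main result, for which no assumption on the loads is needed.

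**Theorem 1** *Assume Conditions 1 and 2, and let $X^N(0)=x^N\to x$. Then $X^N$ satisfies the LDP in $D([0,T]:\mathbb R_+^S)$, with the Skorokhod topology and speed $N$. The rate function is $J(\phi)$ if $\phi(0)=x$, and $\infty$ otherwise. For finite $R$ and $M$, the set $\{\phi:|\phi(0)|\le R,\ J(\phi)\le M\}$ is compact in the uniform topology.*

**Proof:** The lower bound is Lemma 4. Since $J=\Phi^+$, part 2 of Lemma 1 shows that $J$ is lower semicontinuous on continuous paths. Let $\mathcal K$ be given by part 3 of that lemma for $R+1$ and $M+1$. A continuous path outside $\mathcal K$ with $|\phi(0)|\le R$ has $\Phi^+(\phi)\ge M+1$. The level set is thus a closed subset of $\mathcal K$.

For the upper bound, let $F$ be closed, and let $M$ be smaller than the infimum of the rate function on $F$. Take $\mathcal K$ as above, with $R=|x|$. Each $\phi\in\mathcal K$ is the center of an open uniform ball $O$ with

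$$\limsup_NN^{-1}\log P\{X^N\in O\cap F\}\le-M.$$

This is obvious if $\phi\notin F$ or $\phi(0)\ne x$, and follows from Lemma 2 otherwise. Finitely many of these balls cover a $\delta$-neighborhood of $\mathcal K$, and part 3 of Lemma 1 handles its complement. □

For the steady state we need one more estimate, which is proved in the Appendix.

**Lemma 5** *Suppose also that $\kappa\rho\in\mathcal C$ for some $\kappa>1$. Then $X$ has a unique stationary distribution $\pi$, and there are $C,\gamma>0$ such that*

$$\sup_A|P\{X(t)\in A\mid X(0)=0\}-\pi(A)|\le Ce^{-\gamma t}. \tag{10}$$

**Theorem 2** *Assume Conditions 1 and 2, and suppose that $\kappa\rho\in\mathcal C$ for some $\kappa>1$. Then the measures $\pi(N\,\cdot)$ satisfy the LDP on $\mathbb R_+^S$, with speed $N$ and rate function*

$$U(x)\doteq\inf\{J(\phi):\ T>0,\ \phi:[0,T]\to\mathbb R_+^S,\ \phi(0)=0,\ \phi(T)=x\}.$$

*The function $U$ is homogeneous of degree one, has compact level sets, and satisfies $0<U(x)<\infty$ for $x\ne0$. If $g\ge0$ is continuous, homogeneous of degree one and not identically zero, then*

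$$\lim_{N\to\infty}\frac1N\log\pi\{g\ge N\}=-\min\{U(x):g(x)\ge1\}.$$

**Proof:** Let $U_T$ be the same infimum with $T$ fixed. By Theorem 1 and the contraction principle, $X^N(T)$ started from zero satisfies the LDP with rate function $U_T$, which has compact level sets. Since $m\in D(0)$, we have $L(0,0)=0$. Hence $U_T$ decreases to $U$ as $T\to\infty$.

By (10), the law of $X^N(T)$ and $\pi(N\,\cdot)$ differ on any set by at most $Ce^{-\gamma NT}$. For closed $F$ this gives

$$\limsup_NN^{-1}\log\pi(NF)\le-\min\{\inf_FU,\gam T\}\Big|_{\gam=\gamma},$$

and $T\to\infty$ proves the upper bound. Next let $O$ be an open set containing a point $x$ with $U(x)<\infty$. For all large $T$ we have $U_T(x)<\gamma T$, and then

$$\liminf_NN^{-1}\log\pi(NO)\ge-U_T(x).$$

Letting $T\to\infty$ proves the lower bound.

If $U(x)<\gamma T$, then (10) transfers this lower bound, with exponent $U(x)$, back to $X^N(T)$. Comparison with the upper bound on shrinking balls gives $U_T(x)=U(x)$. Thus $\{U\le M\}=\{U_T\le M\}$ is compact when $\gamma T>M$.

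Homogeneity follows by replacing $\phi(t)$ with $\theta\phi(t/\theta)$. The set $\{U=0\}$ is then a compact cone, so it equals $\{0\}$. Estimate (18) in the Appendix shows that $U$ is finite near zero, and hence everywhere. Finally, homogeneity implies that $U$ has the same infimum on $\{g>1\}$ and on $\{g\ge1\}$, which gives the last assertion. □

## 4 Weak convergence of the tilted networks

This section proves Proposition 1. Take the time interval to be $[0,T]$, and assume that $(f,s)$ has finite cost. By a diagonal argument it suffices to prove

$$\limsup c^N(y^N;\psi,\epsilon)\le\int_0^TK(f,s)\,dt \tag{11}$$

for every $\epsilon>0$, along every sequence with $N\to\infty$ and $y^N\to\psi(0)$.

On the routes $I\setminus I'$, put $\lambda'=0$ and $m'=0$, and let $q_v'=q_v$ for $v^-\ne0$. The matrix $Q'$ is now defined and invertible on all of $S_I$, and $\lambda'+m'Q'=0$.

Choose $\epsilon_0>0$ such that $\psi_i\ge2\epsilon_0$ for $i\notin S_I$. Let $\theta^N$ be the first time at which

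$$|X_i^N-\psi_i|\ge\epsilon_0\ \text{ for some }i\notin S_I,\qquad\text{or}\qquad\sum_{i\in S_I}X_i^N\ge1+|\lambda'|T.$$

Let $\bar P^N$ be the law, started from $y^N$, under which transition $v$ has intensity $Nu_v(t)$ up to time $\theta^N$, where

$$u_v(t)=\begin{cases}f_v(t)&\text{if }v\notin V_I\text{ or }v^-=0,\\ q_v'\,\sigma_{v^-}(X^N(t-))&\text{if }v\in V_I\text{ and }v^-\ne0.\end{cases}$$

After $\theta^N$ the original intensities are used. Thus the routes outside $I$ are steered directly, while the routes in $I$ form a tilted network governed by the original policy.

**Lemma 6** *We have $\bar P^N\{\theta^N\le T\}\to0$. Moreover, in $\bar P^N$-probability,*

$$\sup_{[0,T]}|X^N-\psi|\to0,\qquad\int_0^T\sigma_i(X^N)\,dt\to\operatorname{meas}(E)\,m_i'\quad(i\in S_I).$$

We first deduce (11). Before $\theta^N$, the services $\sigma_i(X^N)$ with $i\notin S_I$ are bounded below by a positive constant. Hence $u_v$ vanishes whenever the original intensity does. The likelihood formula for jump processes gives the relative entropy

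$$\frac1NR(\bar P^N\|P^N_{y^N})=\bar{\mathbb E}^N\int_0^{\theta^N\wedge T}\sum_vh\big(u_v,q_v\sigma_{v^-}(X^N)\big)\,dt. \tag{12}$$

There are three kinds of terms.

- For an arrival, the integrand is $h(f_v,q_v)$, as in $K(f,s)$.
- For any other $v\notin V_I$, (3) bounds the integrand by the integrable function $h(f_v,q_vs_{v^-})+C(1+f_v)$. Lemma 6, continuity of $\sigma_{v^-}$ along $\psi$, and dominated convergence give the limit $\int h(f_v,q_vs_{v^-})\,dt$.
- For any other $v\in V_I$, the integrand is $\sigma_{v^-}(X^N)h(q_v',q_v)$, which is bounded and linear in the service. By Lemma 6 the term converges to $\operatorname{meas}(E)m'_{v^-}h(q_v',q_v)$. This again equals $\int h(f_v,q_vs_{v^-})\,dt$.

Therefore (12) converges to $\int K(f,s)\,dt$. Every event $A$ satisfies the entropy inequality

$$-\log P^N_{y^N}(A)\le\frac{R(\bar P^N\|P^N_{y^N})+\log2}{\bar P^N(A)}.$$

Take $A$ to be the $\epsilon$-tube around $\psi$. Then $\bar P^N(A)\to1$, which proves (11) and Proposition 1. □

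**Proof of Lemma 6:** Up to $\theta^N$, the transitions outside $V_I$ and the arrivals to $S_I$ are driven by independent Poisson processes with deterministic integrable intensities. The total number of flows in $S_I$ increases only at arrivals. The law of large numbers for Poisson processes therefore gives $\bar P^N\{\theta^N\le T\}\to0$, and $X_i^N\to\psi_i$ uniformly for $i\notin S_I$.

For $i\in S_I$ and $t\le\theta^N\wedge T$,

$$X_i^N(t)=y_i^N+\int_0^t\big[\mathbf 1_E\lambda_i'+(\sigma(X^N)Q')_i\big]\,du+M_i^N(t).$$

The martingale $M_i^N$, stopped at $\theta^N$, has predictable quadratic variation $O(1/N)$ on $[0,T]$. It thus tends to zero uniformly in probability. The integrals are Lipschitz with a deterministic constant. Hence the pairs $(X^N,\int_0^\cdot\sigma(X^N)\,du)$ are tight, with continuous limits.

By the Skorokhod representation theorem, we may assume that a subsequence converges uniformly, almost surely, to a limit $(x,\int_0^\cdot\hat s\,du)$. Put $y=(x_i)_{i\in S_I}$. Then $x_i=\psi_i$ outside $S_I$, and on $S_I$ we have

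$$y(0)=0,\qquad\dot y=\mathbf 1_E\lambda'+\hat sQ'. \tag{13}$$

By Condition 1 and bounded convergence, $\hat s_i=\sigma_i(x)$ almost everywhere on $\{\bar x_r>0\}$, for $i\in S_r$.

The routes in $I\setminus I'$ have no arrivals, so $y$ vanishes on them. Thus $\bar x_{-I'}=\bar\psi$, and (7) and (8) hold for the set $I'$. Condition 2 gives $y\equiv0$. Since $Q'$ is invertible, (13) now forces $\hat s=\mathbf 1_Em'$ on $S_I$. All subsequential limits have the required values, and the lemma follows. □

## 5 Examples

To apply Theorems 1 and 2 to a policy, we carry out three steps.

- Check the continuity and the lower bound in Condition 1.
- Show that the routes in $I$ can use the capacity left by $\Lambda(n_{-I})$.
- Combine this with a Lyapunov function to obtain Condition 2.

In the last step it suffices to find a continuous function $W$ on $\mathbb R_+^{S_I}$ with the following properties. It is homogeneous of degree one, it is positive and locally Lipschitz away from zero, and for some $\gamma>0$ conditions (7) and (8) imply

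$$\frac d{dt}W(y(t))\le-\gamma\mathbf 1_E(t)\quad\text{for almost every }t\text{ with }y(t)\ne0. \tag{14}$$

Indeed, $W(y)$ is then nonincreasing. If $y(t)\ne0$, it follows that $y\ne0$ on $[0,t]$, and hence

$$\gamma\operatorname{meas}(E\cap[0,t])<W(y(0))\le C|y(0)|.$$

### 5.1 Weighted $\alpha$-fair policies

Let $\Lambda$ be defined by (1). Since $G_\alpha'(0+)=\infty$, every nonempty route receives a positive rate. For such routes put $p_r=w_r(n_r/\Lambda_r(n))^\alpha$. The maximizer is characterized by the variational inequality

$$\sum_{r:n_r>0}p_r(\tau_r-\Lambda_r(n))\le0,\qquad\tau\in\mathcal C. \tag{15}$$

To check part 2 of Condition 1, take $\tau=(\delta,\ldots,\delta)\in\mathcal C$ with $\delta>0$. A route with $\Lambda_r>\delta/2$ has $p_r\le C|n|^\alpha$, and contributes at least $-C|n|^\alpha$ to (15). Any other nonempty route contributes at least $\delta p_r/2$. Hence $p_r\le C|n|^\alpha$ for all nonempty routes, which is the required bound.

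Part 1 is proved in [14] for networks of links. For general $\mathcal C$, let $n^k\to n$, and suppose that $\Lambda^k=\Lambda(n^k)\to\Lambda^\infty$. By part 2, $\Lambda_r^\infty>0$ when $n_r>0$. Fix $\tau\in\mathcal C$ with positive coordinates. If $n_r=0<n_r^k$, then

$$(n_r^k/\Lambda_r^k)^\alpha(\tau_r-\Lambda_r^k)\ge(n_r^k/\tau_r)^\alpha(\tau_r-\Lambda_r^k)\to0.$$

Thus $\Lambda^\infty$ satisfies (15) at $n$, for positive $\tau$ and then, by density, for all $\tau\in\mathcal C$. It therefore agrees with $\Lambda(n)$ on the nonempty routes.

The next inequality separates the routes in $I$ from the rest of the network.

**Lemma 7** *If $\tau\ge0$ vanishes outside $I$ and $\Lambda(n_{-I})+\tau\in\mathcal C$, then*

$$\sum_{r\in I:\,n_r>0}p_r(\tau_r-\Lambda_r(n))\le0.$$

**Proof:** Let $\Gamma$ be the part of the objective (1) that comes from the routes outside $I$. It is concave, and $\Lambda(n_{-I})$ maximizes it over $\mathcal C$. Therefore

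$$0\le\Gamma(\Lambda(n_{-I}))-\Gamma(\Lambda(n))\le\sum_{r\notin I:\,n_r>0}p_r\big(\Lambda_r(n_{-I})-\Lambda_r(n)\big).$$

Subtract this nonnegative sum from (15), applied to the point $\Lambda(n_{-I})+\tau$. □

For Condition 2 we use the Lyapunov function of [18], written for phase-type sizes. Fix a tilt of $I$ and $\kappa>1$. Choose $\kappa_1\in(1,\kappa)$, and define $\theta\in(0,1)$ by $\theta^{-\alpha}=\kappa_1^{\alpha+1}$. For $r\in I$ and $u\ge0$ let

$$F_r(y,u)=\sum_{i\in S_r}(ye^{uQ'})_i,\qquad a_r(u)=F_r(\lambda',u).$$

Both functions are nonnegative and decay exponentially in $u$. Also $F_r(y,0)=\bar y_r$ and $\int_0^\infty a_r\,du=\rho_r'$. Define

$$\omega_r(u)=\Big(1-\frac\theta{\rho_r'}\int_0^ua_r\Big)^{-\alpha},\qquad W_r(y)=\int_0^\infty F_r(y,u)^{\alpha+1}\omega_r(u)\,du.$$

The weight $\omega_r$ is bounded, $\omega_r(0)=1$, and

$$\partial_u\omega_r=(\alpha\theta/\rho_r')\,a_r\,\omega_r^{1+1/\alpha}.$$

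The function $W_r$ is continuously differentiable and comparable to $\bar y_r^{\alpha+1}$. Its gradient vanishes when $\bar y_r=0$.

Consider a time at which (7) holds and $n_r=\bar y_r>0$, where $n=\bar x$. Put $z=\Lambda_r(n)/n_r$. Equation (7) gives $\partial_tF_r=\mathbf 1_Ea_r+z\,\partial_uF_r$. Integrating by parts and writing $\xi=F_r\omega_r^{1/\alpha}$, we obtain

$$\frac{dW_r}{dt}=-zn_r^{\alpha+1}+\int_0^\infty a_r\Big[(\alpha+1)\mathbf 1_E\,\xi^\alpha-\frac{\alpha\theta z}{\rho_r'}\xi^{\alpha+1}\Big]du.$$

Outside $E$ this is nonpositive. On $E$, the bracket is largest at $\xi=\rho_r'/(\theta z)$, where it equals $(\rho_r'/(\theta z))^\alpha$. Hence

$$\frac{dW_r}{dt}\le z^{-\alpha}\big[(\kappa_1\rho_r')^{\alpha+1}-\Lambda_r^{\alpha+1}\big]\le(\alpha+1)(\kappa_1\rho_r')^\alpha z^{-\alpha}(\kappa_1\rho_r'-\Lambda_r),$$

where the second step uses convexity of $u\mapsto u^{\alpha+1}$. Define $W$ by

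$$W^{\alpha+1}=\sum_{r\in I}\frac{w_rW_r}{(\alpha+1)(\kappa_1\rho_r')^\alpha}.$$

On $E$, condition (8) allows us to apply Lemma 7 with $\tau=\kappa\rho'$. Since $p_r\ge cn_r^\alpha$,

$$\frac{dW^{\alpha+1}}{dt}\le\sum_{r\in I:\,n_r>0}p_r(\kappa_1\rho_r'-\Lambda_r)\le-(\kappa-\kappa_1)\sum_{r\in I:\,n_r>0}p_r\rho_r'\le-cW^\alpha.$$

This is (14), so Condition 2 holds.

For exponential file sizes, the minimization over fluxes in (4) can be done by hand. The minimum of $h(f_1,\lambda)+h(f_2,\mu)$ subject to $f_1-f_2=\beta$ is

$$\ell(\beta;\lambda,\mu)=\beta\log\frac{\beta+\sqrt{\beta^2+4\lambda\mu}}{2\lambda}-\sqrt{\beta^2+4\lambda\mu}+\lambda+\mu.$$

**Theorem 3** *The conclusions of Theorem 1 hold for every weighted $\alpha$-fair policy, $0<\alpha<\infty$, on every capacity region and with arbitrary phase-type file sizes. So do those of Theorem 2, provided that $\kappa\rho\in\mathcal C$ for some $\kappa>1$.*

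*Suppose that the sizes are exponential with parameters $\mu_r$, and let $I=\{r:x_r=0\}$. If $\beta_r=0$ for $r\in I$, then*

$$L(x,\beta)=\sum_{r\notin I}\ell\big(\beta_r;\lambda_r,\mu_r\Lambda_r(x)\big)+\min\Big\{\sum_{r\in I}\big(\sqrt{\lambda_r}-\sqrt{\mu_r\tau_r}\big)^2:\ \tau\in\mathbb R_+^I,\ \Lambda(x)+\tau\in\mathcal C\Big\}.$$

An absolutely continuous path has a velocity of this kind at almost every time, so the formula determines $J$.

### 5.2 Weighted max-min fairness

Now let

$$\mathcal C=\Big\{\tau\ge0:\sum_rA_{jr}\tau_r\le C_j\text{ for every link }j\Big\},$$

with finitely many links, $A_{jr}\ge0$ and $C_j>0$. Route $r$ *uses* link $j$ if $A_{jr}>0$, and every route uses some link.

Write an allocation as $\tau_r=w_rn_rz_r$, and call $z_r$ the *level* of the nonempty route $r$. A link used by $r$ is a *bottleneck* for $r$ if it is full and no nonempty route using it has a higher level. The weighted max-min fair allocation is the feasible one in which every nonempty route has a bottleneck [3]. It is obtained by raising all levels together and freezing a route as soon as one of its links fills. No link fills below level $c/|n|$, which gives part 2 of Condition 1.

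We use the following comparison. Let $z\ne z'$ be feasible, and let $r$ minimize $z_r\wedge z_r'$ among the routes where they differ. Then

$$z_r<z_r'\quad\Longrightarrow\quad r\text{ has no bottleneck under }z. \tag{16}$$

Indeed, every nonempty route $k$ on a bottleneck link would have $z_k\le z_r$, and hence $z_k'\ge z_k$ by the choice of $r$. Thus $z'$ would overload that link. In particular, the max-min fair allocation is unique.

For continuity, let $n^k\to n$ and $\Lambda(n^k)\to\tau$, and suppose that $n_r>0$. Along a subsequence, route $r$ has a fixed bottleneck $j$. The levels on $j$ are bounded by that of $r$, which stays bounded. A route on $j$ that is empty in the limit therefore receives a vanishing rate. It follows that $j$ is a bottleneck for $r$ under the restriction of $\tau$ to the nonempty routes of $n$. Uniqueness gives part 1 of Condition 1.

**Lemma 8** *Suppose that $\tau\ge0$ vanishes outside $I$, that $\Lambda(n_{-I})+\tau\in\mathcal C$, and that $\tau_r\ge\zeta w_rn_r$ for $r\in I$, where $\zeta>0$. Then every nonempty route in $I$ has level at least $\zeta$ under $\Lambda(n)$.*

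**Proof:** Let $z$ be the levels of $\Lambda(n)$. Let $z'$ equal $\zeta$ on $I$, and equal the levels of $\Lambda(n_{-I})$ elsewhere. Then $z'$ is feasible. A link filled by $\Lambda(n_{-I})$ cannot be used by a nonempty route in $I$. Hence every nonempty route outside $I$ has a bottleneck under $z'$.

If the conclusion fails, the route $r$ selected before (16) has $z_r\wedge z_r'<\zeta$. By (16), $z_r<z_r'$ is impossible. Thus $z_r'<z_r$ and $z_r'<\zeta$, so $r\notin I$. This contradicts (16) with $z$ and $z'$ exchanged. □

We use a Lyapunov function of maximum type, in the spirit of [5, 8]. Given a tilt of $I$ and $\kappa>1$, put $\nu=-(\lambda'+\epsilon\mathbf 1)(Q')^{-1}$. This vector is positive, and $\bar\nu_r\le\kappa\rho_r'$ for $r\in I$ if $\epsilon>0$ is small. Define

$$W(y)=\max\{w_ry_i/\nu_i:\ r\in I,\ i\in S_r\}.$$

Suppose that $y\ne0$. We have $w_r\bar y_r\le W\kappa\rho_r'$ for $r\in I$. On $E$, Lemma 8 therefore gives $z_r\ge1/W$ for each nonempty $r\in I$.

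Let $i\in S_r$ attain the maximum. The off-diagonal entries of $Q'$ are nonnegative, so

$$w_r(yQ')_i\le W(\nu Q')_i=-W(\lambda_i'+\epsilon).$$

By (7),

$$\dot y_i=\mathbf 1_E\lambda_i'+z_rw_r(yQ')_i\le\mathbf 1_E\lambda_i'-z_rW(\lambda_i'+\epsilon)\le-\epsilon\mathbf 1_E.$$

At almost every time, $dW/dt=w_r\dot y_i/\nu_i$ for every maximizing $i$. This proves (14).

**Theorem 4** *All the statements of Theorem 3 hold for weighted max-min fairness on any network of links.*

### 5.3 Sensitivity of the stationary rate function

Under proportional fairness with exponential sizes, the stationary rate function is $\sum_rx_r\log(\Lambda_r(x)/\rho_r)$ [13, 15]. It depends on the traffic only through the loads. We now prove a converse. Walton [21] obtained a related characterization from the stronger hypothesis that the stationary distribution itself is insensitive.

**Theorem 5** *Let $\Lambda$ be weighted $\alpha$-fair, $0<\alpha<\infty$. Fix positive loads $\rho$ with $\kappa\rho\in\mathcal C$ for some $\kappa>1$. Let the sizes be exponential with parameters $\mu_r$, and let $\lambda_r=\mu_r\rho_r$. If $U$ is the same for all $\mu\in(0,\infty)^{\mathcal R}$, then $\Lambda$ is the proportionally fair policy on $\mathcal C$.*

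**Proof:** Fix a route $r$ and a point $x$ with positive coordinates. Write $x^u$ for $x$ with its $r$th coordinate replaced by $u>0$, and put

$$g(u)=\log(\Lambda_r(x^u)/\rho_r).$$

Adding the optimality inequalities for (1) at two values of $n_r$ shows that $\Lambda_r$ is nondecreasing in $n_r$. We claim that

$$\frac d{du}U(x^u)=g(u). \tag{17}$$

Take $\mu_r=M$ and $\mu_k=1$ for $k\ne r$, and put

$$H(p,s)=\rho_r(e^p-1)+s(e^{-p}-1).$$

For $s>0$, the convex function $H(\cdot,s)$ vanishes exactly at $0$ and $\log(s/\rho_r)$, and its Legendre transform is $\ell(\cdot;\rho_r,s)$. For every $s\ge0$ and every $p$, the cost on route $r$ of velocity $\beta$ and service $s$ is at least $p\beta-MH(p,s)$.

First move from $x^u$ to $x^{u+\beta t}$ with velocity $M\beta$, keeping the other coordinates fixed. This takes time $t/M$, so the other routes cost $O(1/M)$. Letting $M\to\infty$ gives

$$U(x^{u+\beta t})-U(x^u)\le\int_0^t\ell\big(\beta;\rho_r,\Lambda_r(x^{u+\beta t'})\big)\,dt'.$$

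Thus $U(x^u)$ is locally Lipschitz in $u$. Wherever its derivative $p$ exists, $p\beta\le\ell(\beta;\rho_r,\Lambda_r(x^u))$ for all $\beta$. This means $H(p,\Lambda_r(x^u))\le0$, so the derivative lies between $0$ and $g(u)$.

Next suppose that $g(u)\ne0$. Choose $p$ strictly between $0$ and $g(u)$, and $u'>0$ with $(u'-u)g(u)>0$. Let $\phi$ be a path from $0$ to $x^{u'}$ with cost at most $U(x^{u'})+1/M$. Shift it to end at time $0$, and extend it by zero to the left. It stays in the compact set $\{U\le U(x^{u'})+1\}$. By (2), applied to the routes $k\neq r$, their coordinates tend to those of $x$ uniformly on $[-M^{-1/2},0]$ as $M\to\infty$.

Let $-t$ be the last time in this interval at which $\phi_r=u$, with $t=M^{-1/2}$ if there is none. Let $s_r$ be the service of route $r$ in an optimal pair. Almost everywhere on $[-t,0]$, monotonicity gives $s_r\ge\Lambda_r(\phi^u)$ if $p>0$, and $s_r\le\Lambda_r(\phi^u)$ if $p<0$. At times when $\phi_r=0$, the latter inequality follows from Lemma 7 with $I=\{r\}$.

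In either case $H(p,s_r)\le-c$ for large $M$, with $c$ independent of $M$. The cost on $[-t,0]$ is therefore at least

$$p(u'-\phi_r(-t))+cMt.$$

Since both the cost and $\phi$ are bounded, $t<M^{-1/2}$ for large $M$. Then $\phi_r(-t)=u$, and

$$U(x^{u'})+1/M\ge U(\phi(-t))+p(u'-u).$$

Let $M\to\infty$, using lower semicontinuity, and then let $p\to g(u)$. We obtain $U(x^{u'})-U(x^u)\ge g(u)(u'-u)$. Together with the first bound, this proves (17) almost everywhere. It holds everywhere because $g$ is continuous.

Thus $U$ is continuously differentiable on the open orthant, with $\partial_rU=\log(\Lambda_r/\rho_r)$. By Euler's identity for homogeneous functions,

$$\Psi(n)\doteq\sum_{r:n_r>0}n_r\log\Lambda_r(n)$$

equals $U(n)+\sum_rn_r\log\rho_r$ there. Hence $\partial_r\Psi=\log\Lambda_r$. By Condition 1, $\Psi$ is continuous on the closed orthant. Passing to the limit in the integrated identity shows that $\partial_r\Psi=\log\Lambda_r$ wherever $n_r>0$.

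Finally, fix $\tau\in\mathcal C$ with positive coordinates, and minimize $\Psi(n)-\sum_rn_r\log\tau_r$ over the simplex $|n|=1$. At a minimizer, the numbers $\log(\Lambda_r(n)/\tau_r)$ agree on all nonempty routes, and their common value is the minimum. If it were negative, $\tau$ would give more to every nonempty route, contrary to (1). Hence $\Psi(n)\ge\sum_rn_r\log\tau_r$ for all $n$ and all such $\tau$. This says that $\Lambda$ is proportionally fair. □

## 6 Appendix

**Proof of Lemma 1:** For part 1, fix $\epsilon,\eta>0$. Choose $\delta\le\epsilon$ so that, from initial states within $\delta$ of $\phi(t)$, the $\epsilon$-tube on $[t,b]$ has asymptotic cost at most $\Phi^+(\phi|_{[t,b]})+\eta$. Use the $\delta$-tube on $[a,t]$ and apply the Markov property.

For part 2 we first show that nearby states can be joined cheaply. As in [1, 20], the reason is that the logarithm is integrable at zero. Given $R$, there is a function $\vartheta$ with $\vartheta(0+)=0$ such that

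$$P_x^N\Big\{X^N(\eta)=y,\ \sup_{t\le\eta}|X^N(t)-x|\le2\eta\Big\}\ge e^{-N\vartheta(\eta)} \tag{18}$$

for all $\eta\in(0,1]$ and all states with $|x|\le R$ and $|x-y|\le\eta$.

Let $d$ be the number of phases. For each $i$ with $y_i>x_i$, bring in $N(y_i-x_i)$ flows along a simple path from $0$ to $i$. For each $i$ with $y_i<x_i$, remove $N(x_i-y_i)$ flows along a simple path from $i$ to $0$. Move each group completely across one edge before starting on the next. There are at most $d^2$ group moves and $j\le d\eta N$ jumps, and the state stays within $2\eta$ of $x$.

When $l$ flows of a group have still to cross an edge, Condition 1 bounds its rate, in unscaled time, below by $c_1l/N$. Here $c_1\in(0,1]$ depends only on $R$ and the network. For a group of size $k\le\eta N$, the product of the rates is at least

$$c_1^kk!/N^k\ge\big(c_1k/(eN)\big)^k\ge\exp\{-N\eta\log(e/(c_1\eta))\}.$$

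The probability of making exactly the prescribed jumps in unscaled time $N\eta$ is at least the product of all their rates times $e^{-BN\eta}(N\eta)^j/j!$. Since $(N\eta)^j/j!\ge d^{-d\eta N}$, (18) holds with

$$\vartheta(\eta)=\eta\big[B+d\log d+d^2\log(e/(c_1\eta))\big].$$

Now fix $\epsilon>0$ and a small $\eta>0$. Take $k$ so large that $(a_k-a)+(b-b_k)<\eta$, that $\sup|\phi_k-\phi|<\eta$, and that $|\phi_k(a_k)-\phi(a)|<\eta/3$. From any state within $\eta/3$ of $\phi(a)$, use (18) to reach a lattice point nearest to $\phi_k(a_k)$. Then follow $\phi_k$ within distance $\epsilon/2$.

The total duration is at least $b-a$, and time is shifted by at most $\eta$. By uniform continuity of $\phi$, the process stays in its $\epsilon$-tube if $\eta$ is small. The asymptotic cost is at most $\vartheta(\eta)+\Phi^+(\phi_k)$. Let $k\to\infty$, then $\eta\to0$, and then $\epsilon\to0$.

For part 3, construct the jumps of $X^N$ by thinning a Poisson process of rate $NB$. Let $\Pi^N$ be that process divided by $N$, so that

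$$|X^N(t)-X^N(u)|\le2|\Pi^N(t)-\Pi^N(u)|.$$

We use the sample path LDP for the Poisson process (see [7]). It supplies a compact set $\mathcal K_0$ of continuous paths such that, for every $\delta'>0$, the probability that $\Pi^N$ is at uniform distance at least $\delta'$ from $\mathcal K_0$ is at most $e^{-NM+o(N)}$.

Let $\varpi$ be a common modulus of continuity for $\mathcal K_0$. Let $\mathcal K$ consist of the paths in $\mathbb R_+^S$ with $|\phi(0)|\le R$ and modulus $2\varpi$. Outside the exceptional event, the increments of $X^N$ are bounded by $2\varpi(|t-u|)+4\delta'$. By the Arzelà–Ascoli argument, such paths lie within $\delta$ of $\mathcal K$ when $\delta'$ is small enough. □

**Proof of Lemma 5:** The sequences of jumps used above show that $X$ is irreducible. A path of zero cost satisfies $\dot\phi=\lambda+sQ$ with $s\in D(\phi)$. Apply Condition 2 with $I=\mathcal R$, the original rates, and $E$ the whole time interval. It shows that every such path with $|\phi(0)|=1$ has $\phi(T_0)=0$.

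By compactness of the level sets, $J$ is bounded away from zero on the set $\{|\phi(0)|=1,\ |\phi(T_0)|\ge1/2\}$. Apply Theorem 1 with $N=|x|$, along subsequences on which $x/|x|$ converges. This gives $c>0$ such that

$$P_x\{|X(T_0|x|)|\ge|x|/2\}\le e^{-c|x|}$$

for all $x\in\mathbb Z_+^S$ outside a finite set.

The variable $|X(t)|$ is at most $|x|$ plus a Poisson variable of mean $|\lambda|t$. For small $\theta>0$ we therefore have $\mathbb E_xe^{2\theta|X(T_0|x|)|}\le e^{c|x|}$. By the Cauchy–Schwarz inequality,

$$\mathbb E_xe^{\theta|X(T_0|x|)|}\le e^{\theta|x|/2}+1\le e^{3\theta|x|/4}$$

outside a finite set $A$ containing $0$.

Define sampling times by $t_0=0$ and $t_{k+1}=t_k+T_0|X(t_k)|$. Until the sampled chain enters $A$, the sequence

$$\exp\{\theta|X(t_k)|+\theta t_k/(4T_0)\}$$

is a supermartingale. The hitting time $\tau_A$ of $A$ thus satisfies $\mathbb E_xe^{\theta\tau_A/(4T_0)}\le e^{\theta|x|}$.

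Only finitely many states can be reached from $A$ in one jump. Hence the return time to $A$ has a finite exponential moment from every point of $A$. An irreducible continuous time chain with bounded rates and this property has a unique stationary law, and converges to it exponentially fast in total variation from each initial state [9]. This is (10). □

## References

[1] A. Agazzi, L. Andreis, R. I. A. Patterson and D. R. M. Renger. Large deviations for Markov jump processes with uniformly diminishing rates. *Stochastic Process. Appl.* 152 (2022).

[2] R. Atar and P. Dupuis. Large deviations and queueing networks: methods for rate function identification. *Stochastic Process. Appl.* 84 (1999).

[3] D. Bertsekas and R. Gallager. *Data Networks*, 2nd ed. Prentice Hall, 1992.

[4] T. Bonald and L. Massoulié. Impact of fairness on Internet performance. *Proc. ACM SIGMETRICS* (2001).

[5] M. Bramson. Network stability under max-min fair bandwidth sharing. *Ann. Appl. Probab.* 20 (2010).

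[6] F. Delcoigne and A. de La Fortelle. Large deviations problems for star networks: the min policy. *Ann. Appl. Probab.* 14 (2004).

[7] A. Dembo and O. Zeitouni. *Large Deviations Techniques and Applications*, 2nd ed. Springer, 1998.

[8] G. de Veciana, T.-J. Lee and T. Konstantopoulos. Stability and performance analysis of networks supporting elastic services. *IEEE/ACM Trans. Networking* 9 (2001).

[9] D. Down, S. P. Meyn and R. L. Tweedie. Exponential and uniform ergodicity of Markov processes. *Ann. Probab.* 23 (1995).

[10] P. Dupuis and R. S. Ellis. The large deviation principle for a general class of queueing systems, I. *Trans. Amer. Math. Soc.* 347 (1995).

[11] P. Dupuis, R. S. Ellis and A. Weiss. Large deviations for Markov processes with discontinuous statistics, I: general upper bounds. *Ann. Probab.* 19 (1991).

[12] I. Ignatiouk-Robert. Large deviations for processes with discontinuous statistics. *Ann. Probab.* 33 (2005).

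[13] M. Jonckheere and S. López. Large deviations for the stationary measure of networks under proportional fair allocations. *Math. Oper. Res.* 39 (2014).

[14] F. P. Kelly and R. J. Williams. Fluid model for a network operating under a fair bandwidth-sharing policy. *Ann. Appl. Probab.* 14 (2004).

[15] L. Massoulié. Structural properties of proportional fairness: stability and insensitivity. *Ann. Appl. Probab.* 17 (2007).

[16] L. Massoulié and J. W. Roberts. Bandwidth sharing and admission control for elastic traffic. *Telecommun. Syst.* 15 (2000).

[17] J. Mo and J. Walrand. Fair end-to-end window-based congestion control. *IEEE/ACM Trans. Networking* 8 (2000).

[18] F. Paganini, A. Tang, A. Ferragut and L. L. H. Andrew. Network stability under alpha fair bandwidth allocation with general file size distribution. *IEEE Trans. Automat. Control* 57 (2012).

[19] D. Shah, J. N. Tsitsiklis and Y. Zhong. Qualitative properties of $\alpha$-fair policies in bandwidth-sharing networks. *Ann. Appl. Probab.* 24 (2014).

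[20] A. Shwartz and A. Weiss. Large deviations with diminishing rates. *Math. Oper. Res.* 30 (2005).

[21] N. S. Walton. Insensitive, maximum stable allocations converge to proportional fairness. *Queueing Syst.* 68 (2011).

2020 *Mathematics Subject Classification.* Primary 60F10, 60K25; Secondary 60J27, 90B18.
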